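\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Energy transport across an interface]{High-frequency energy transport
across an interface, for arbitrary data and almost every medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave equation, Transmission problem, Microlocal defect measure,
Ray splitting}

\begin{document}

\begin{abstract}
We study the high-frequency limit of the energy of waves whose speed jumps across
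a hypersurface. Transport theory predicts that the energy follows the rays and
splits at the interface according to the Fresnel coefficients. For general data,
this law was known under an orthogonality hypothesis which prevents waves from
arriving on both sides at once.

We remove this hypothesis. In dimension at least two, for every sequence of data
and at any given time, the law holds in probability under an arbitrarily small
smooth random perturbation of the medium. The perturbation does not depend on the
frequency. Examples show that both the perturbation and the condition on the
dimension are needed. Mode conversion of elastic waves at a free surface is also
covered.
\end{abstract}

\maketitle

\section{Introduction.}

We consider the wave equation
\begin{equation}\label{wave}
c(x)^{-2}\partial_t^2u-\Delta u=0,\qquad x\in\R^d,\quad d\geq2,
\end{equation}
where the speed $c$ jumps across a closed hypersurface $\Sigma$. If $u$ is a real
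solution, the squared $L^2$ norm of
\[
v=c^{-1}\partial_tu-i|D|u
\]
is its energy. Let $u_n$ be solutions of bounded energy which tend weakly to $0$.
The distribution of their energy in phase space at time $t$ is described by
\[
\lim_{n\to\infty}\langle\Op(a)v_n(t),v_n(t)\rangle ,
\]
and the problem is to compute this limit from its value at $t=0$.

The expected answer is a Markov process. Away from $\Sigma$ the energy moves along
the rays. At $\Sigma$ each ray splits according to the Snell--Descartes law, and
the two new rays carry fractions $R$ and $T=1-R$ of its energy. Energies brought
to the same place by different rays are added. The last rule is the delicate one,
since it is amplitudes, and not energies, that add.

For smooth coefficients, transport along the rays was proved by Francfort and
Murat \cite{FM}, with the measures of G\'erard \cite{Ge} and Tartar \cite{Ta}. The
transport theory with boundaries and interfaces was developed by Ryzhik,
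Papanicolaou and Keller \cite{RPK} and by Bal, Keller, Papanicolaou and Ryzhik
\cite{BKPR}. It is the basis of numerical methods such as that of Jin and Wen
\cite{JW}. The closest rigorous result is due to Miller \cite{Mi}. He proves the
splitting law for semiclassical measures, provided that the measures incident from
the two sides of $\Sigma$ are mutually singular. Fouassier \cite{Fo} treats the
Helmholtz equation with a flat interface, and Burq and Lebeau \cite{BL} study
defect measures for the Lam\'e system. Miller's hypothesis is a serious
restriction. It fails as soon as the initial measure has a positive density near
$\Sigma$, and it has to be checked again each time the rays return to the
interface. Jakobson, Safarov and Strohmaier \cite{JSS} allow multiple splittings
and compute the Fourier integral operators which carry the interference. Their aim
is quantum ergodicity, and they control these operators on average over an
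eigenbasis, not on a given sequence of solutions.

We prove the Markov law for an arbitrary sequence of data, after any number of
splittings, without any orthogonality hypothesis. In a prescribed medium such a
statement is false, because data can be tuned to the medium so as to interfere
(Section~\ref{s:counter}). We show that data chosen independently of the medium
almost never do so. The medium is perturbed by a smooth random term, as small as
one likes and independent of $n$. The energy itself converges, and not only its
expectation.

The proof writes the solution as a sum of Fourier integral operators, one for each
itinerary. An interference term has the form $\langle G_sf,g\rangle$, where $s$
denotes the parameters of the medium, and nothing is known about $f$ and $g$. We
regard it as an oscillatory integral operator from $f\otimes\bar g$ to functions of
$s$. This operator gains regularity if the canonical transformation of $G_s$ moves
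in more than $d$ directions with $s$. We show that it moves in at least $2d-1$
directions, outside a null set. Integration over the parameters of a propagator
was used, for pointwise bounds, by Eswarathasan and Toth \cite{ET} and by Canzani,
Jakobson and Toth \cite{CJT}. Perturbing the medium along an arc which is travelled
only once is the classical method for generic properties of closed rays
\cite{An,PS}.

The argument depends little on the equation. We also apply it to the conversion
between pressure and shear waves at the boundary of an elastic body.

We use the following notation. Functions on $S^*=\R^d\times\mathbb S^{d-1}$ are
identified with homogeneous functions of degree $0$ on $T^*\R^d\setminus0$, and
subsets with conic sets. For $a\in C_0^\infty(S^*)$, $\Op(a)$ is a
pseudodifferential operator of order $0$ with principal symbol $a$. All
pseudodifferential and Fourier integral operators of order $0$ are classical, with
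compactly supported kernels. Such an operator is \emph{microsupported in} $\Gamma$
if its wave front relation lies, on the side of the source, over a compact subset
of $\Gamma\subset S^*$. A weakly null sequence $f_n$ in $L^2$ has the \emph{defect
measure} $\mu$ if $\langle\Op(a)f_n,f_n\rangle\to\int a\,d\mu$ for all $a$. For
vector-valued sequences, $\mu$ is matrix-valued. The word \emph{null}, applied to a
set, refers to Lebesgue measure.

\section{Statement of the results.}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open set with smooth boundary
$\Sigma$.

\begin{itemize}
\item[\bf(H1)] The speed $c>0$ is smooth up to the boundary on each side of
$\Sigma$, and equals $1$ outside a compact set. Its two boundary values are
different at every point of $\Sigma$.
\end{itemize}

Equation \eqref{wave} is understood in the weak sense, so that $u$ and its normal
derivative do not jump across $\Sigma$.

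Let us describe the rays. Away from $\Sigma$ they follow the Hamiltonian field
$H_p$ of $p=c(x)|\xi|$. Suppose that a ray reaches $\Sigma$ from the side where the
speed is $c_1$, the speed on the other side being $c_2$. Let $\xi'$ be the
tangential part of $\xi$, and put
\[
k_j^2=p^2/c_j^2-|\xi'|^2,\qquad j=1,2 .
\]
The hit is \emph{regular} if $k_1^2$ and $k_2^2$ are both nonzero. After a regular
hit the ray continues with the same values of $x$, $\xi'$ and $p$. If $k_2^2<0$,
it is reflected, with weight $1$. If $k_2^2>0$, it is either reflected or
transmitted, with the respective weights
\begin{equation}\label{fresnel}
R=\Big(\frac{k_1-k_2}{k_1+k_2}\Big)^2,\qquad T=\frac{4k_1k_2}{(k_1+k_2)^2}
\qquad(k_1,k_2>0).
\end{equation}

A \emph{branch} is a trajectory of this kind with finitely many hits, all regular,
whose two ends are not over $\Sigma$. Its \emph{word} $w$ lists the successive
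reflections and transmissions. Let $D_{w,t}$ be the open set of initial points of
the branches with word $w$ and duration $t$. For $\rho\in D_{w,t}$, let
$\kappa_{w,t}(\rho)$ be the end point and $\pi_{w,t}(\rho)$ the product of the
weights. The map $\kappa_{w,t}$ is a homogeneous canonical transformation. It is
injective, since a branch can be followed backwards when its word is known.

Fix $t>0$, and omit it from the notation when possible. Let $\CO$ be the set of
$\rho$ such that all the trajectories from $\rho$ over the time interval $[0,t]$
are branches, and are finite in number. This set is open. The Markov evolution of
an observable $a$ is
\[
\CP a(\rho)=\sum_{w:\ \rho\in D_w}\pi_w(\rho)\,a(\kappa_w(\rho)),\qquad\rho\in\CO .
\]
The weights in this sum add up to $1$.

We now introduce the perturbation. Let $U$ be a bounded open neighbourhood of
$\Sigma$.

\begin{itemize}
\item[\bf(H2)] The real functions $\varphi_j\in C_0^\infty(U\setminus\Sigma)$,
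$j\in\N$, satisfy $\sum_j\|\varphi_j\|_{C^k}<\infty$ for all $k$. The only
distribution on $U\setminus\Sigma$ which vanishes on every $\varphi_j$ is $0$.
\item[\bf(H3)] The variables $s_j$ are independent and uniform on $[-1,1]$. The
random rigid motion $\Theta$ of $\R^d$ is independent of them, and its law has a
density with respect to Haar measure.
\end{itemize}

Thus $s=(s_j)$ belongs to the compact space $K=[-1,1]^{\N}$. For
$\omega=(s,\Theta)$ we set
\[
c_s=c\,\exp\Big(\sum_js_j\varphi_j\Big),\qquad c_\omega=c_s\circ\Theta^{-1}.
\]
An index $s$ or $\omega$ indicates the medium to which an object belongs. To
satisfy (H2), multiply the terms of a dense sequence in
$C_0^\infty(U\setminus\Sigma)$ by small constants. The perturbation can therefore be
as small in $C^\infty$, and $\Theta$ as close to the identity, as one wishes.

\begin{itemize}
\item[\bf(H4)] The data $(u_n^0,u_n^1)$ are real, do not depend on $\omega$, are
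supported in a fixed compact set, and tend weakly to $0$ in $H^1\times L^2$. The
pair $(|D|u_n^0,u_n^1)$ has a defect measure, whose trace is denoted by $m$.
\end{itemize}

The existence of the measure is no restriction, as it holds after extraction of a
subsequence. Let $u_n$ be the solution of \eqref{wave} with these data and the
speed $c_\omega$, and let $v_n=c_\omega^{-1}\partial_tu_n-i|D|u_n$.

\begin{theo}\label{main}
Assume {\rm(H1)--(H4)} and let $t>0$. For almost every $\omega$, the sequence
$v_n(0)$ has a defect measure $\mu_\omega$, which is carried by $\CO_\omega$.
Moreover:
\begin{enumerate}
\item[i)] For every $a\in C_0^\infty(S^*)$,
\begin{equation}\label{limit}
\langle\Op(a)v_n(t),v_n(t)\rangle\longrightarrow\int\CP_\omega a\,d\mu_\omega
\end{equation}
in probability.
\item[ii)] Suppose that, for some $0<r<(d-1)/2$,
\begin{equation}\label{sum}
\sum_n\big(\|u_n^0\|_{H^{1-r}}^2+\|u_n^1\|_{H^{-r}}^2\big)<\infty .
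\end{equation}
Then, for almost every $\omega$, \eqref{limit} holds for all $a$.
\end{enumerate}
\end{theo}

When $a$ depends only on $x$, the left-hand side of \eqref{limit} is the local
energy $\int a\,(c_\omega^{-2}|\partial_tu_n|^2+|\nabla u_n|^2)\,dx$, up to $o(1)$.
Condition \eqref{sum} only asks that the frequencies grow fast enough. For
$d\geq3$, it holds if the $n$-th datum oscillates at frequency $n$.

\begin{rema}\label{nomotion}
The motion $\Theta$ serves only to keep the data off a null set of rays. The proof
constructs sets $N_s\subset S^*$, independent of the data and null for almost every
$s$. The theorem holds with $\Theta=\mathrm{Id}$ whenever $m(N_s)=0$ for almost
every $s$, and in particular whenever $m$ is absolutely continuous.
\end{rema}

In Theorem~\ref{main}, the measures incident from the two sides of $\Sigma$ may be
equivalent to each other, which is the case excluded in \cite{Mi}. On the other
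hand, \cite{Mi} concerns a prescribed medium and also analyses critical and grazing
rays. Here these rays almost surely carry no energy, and we say nothing about them.
Nor do we treat perturbations of the shape of $\Sigma$ alone.

We turn to elastic waves. Let $d=3$, and let $c_P>\sqrt2\,c_S>0$ be smooth on
$\overline\Omega$. Consider the Lam\'e system in $\Omega$, with density $1$,
pressure speed $c_P$, shear speed $c_S$, and zero traction on $\Sigma$. A ray is now
of type $P$ or $S$, and may change type when it is reflected. The word $w$ lists
its successive types. Geometrical optics attaches to each branch a nonnegative
$3\times3$ matrix $E_w(\rho)$: for a packet at $\rho$ with unit polarization $e$,
the number $\langle E_w(\rho)e,e\rangle$ is the fraction of the energy carried by
that branch. The precise definition is in Section~\ref{s:elastic}.

We perturb $c_P$ and $c_S$ as above, by two independent sequences of variables.
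Here (H2) is assumed with $U\cap\Omega$ in place of $U\setminus\Sigma$, and the
$\varphi_j$ are small enough to preserve the inequality between the speeds. We then
move the body by $\Theta$. Let $\Omega_0\Subset\Omega$ be open, and suppose that
$\Theta$ is so close to the identity that $\Omega_0\Subset\Theta\Omega$ always. Put
$v_n=\partial_tu_n-i\Lambda u_n$, where $\Lambda$ is a real, properly supported
operator in the body with principal symbol $|\xi|(c_P\Pi+c_S(1-\Pi))$, formed with
the perturbed speeds. Here $\Pi$ is the orthogonal projection on $\xi$.

\begin{theo}\label{elastic}
Let the data be $\R^3$-valued, supported in $\Omega_0$, and satisfy {\rm(H4)}. Let
$\mu_\omega$ be the matrix-valued defect measure of $v_n(0)$. Then, for $t>0$ and
scalar $a\in C_0^\infty(\Omega_0\times\mathbb S^2)$,
\[
\langle\Op(a)v_n(t),v_n(t)\rangle\longrightarrow
\sum_w\int(a\circ\kappa_w)\,\tr(E_w\,d\mu_\omega)
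\]
in probability, and almost surely under \eqref{sum}.
\end{theo}

Theorem~\ref{main} is proved in Section~\ref{s:proof}, from two geometric
propositions which are established in Section~\ref{s:geom}.
Section~\ref{s:counter} contains the counterexamples, and
Section~\ref{s:elastic} the proof of Theorem~\ref{elastic}.

\section{Proof of Theorem \ref{main}.}\label{s:proof}

It is enough to prove ii). Indeed, by Rellich's theorem the terms of the series
\eqref{sum} tend to $0$. Every subsequence therefore has a further subsequence
which satisfies \eqref{sum}, and i) follows. We assume \eqref{sum} from now on.

\subsection{The exceptional rays.}\label{s:exc}

\begin{prop}\label{finite}
For every $s\in K$, the complement of $\CO_s$ is null.
\end{prop}

Let $w\neq w'$ be two words. Their interference is governed by
\[
\chi_s=\kappa_{w',s}^{-1}\circ\kappa_{w,s}.
\]
Let $\CD$ be the set of $(s,\rho)\in K\times(T^*\R^d\setminus0)$ for which
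$\chi_s(\rho)$ is defined. Regular hits are stable under small changes of $s$ and
$\rho$, so $\CD$ is open. On $\CD$, the map $\chi_s(\rho)$ is smooth in $\rho$ and in
any finite set of the $s_j$, and all these derivatives are continuous in
$(s,\rho)$. Define the open set
\[
\CG=\big\{(s,\rho)\in\CD;\ \dim\operatorname{span}
\{\partial_{s_j}\chi_s(\rho);\ j\in\N\}\geq2d-1\big\}.
\]
The slices $\CD_s$ and $\CG_s$ are conic.

\begin{prop}\label{rank}
For almost every $s$, the set $\CD_s\setminus\CG_s$ is null.
\end{prop}

Let $N_s$ be the union of the complement of $\CO_s$ and of the sets
$\CD_s\setminus\CG_s$, over all pairs $w\neq w'$. It is the slice of a Borel subset
of $K\times S^*$, and it is null for almost every $s$. Rigid motions act
transitively on $S^*$. Hence, for each $\rho$, the point $\Theta^{-1}\rho$ has an
absolutely continuous law. By Fubini's theorem, $m(\Theta N_s)=0$ almost surely.

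We may now fix $\Theta$ and apply $\Theta^{-1}$ to the data and to $a$. This reduces
the proof to the situation of Remark~\ref{nomotion}:
\begin{equation}\label{avoid}
\Theta=\mathrm{Id},\qquad m(N_s)=0\quad\text{for almost every }s .
\end{equation}
In particular $m$ does not charge $\{x\in\Sigma\}$. It follows that
\begin{equation}\label{v0}
v_n(0)=c_s^{-1}u_n^1-i|D|u_n^0
\end{equation}
has a defect measure $\mu_s\leq Cm$, which is carried by $\CO_s$. Outside a fixed
ball, $v_n(0)$ tends to $0$ in $L^2$. So $\|v_n(0)\|^2$ tends to the total mass of
$\mu_s$.

\subsection{Decomposition along the branches.}

Fix $s$. The propagator $\mathcal U:v(0)\mapsto v(t)$ is an $\R$-linear isometry of
$L^2(\R^d;\mathbb C)$. We use the classical geometrical optics construction for the
transmission problem, in the following form (see \cite[Section 4]{SU} for
equation \eqref{wave}, and \cite{JSS} for discontinuous metrics). It is needed only
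for one medium at a time, with no uniformity in $s$.

\begin{prop}\label{go}
Let $B=\Op(b)$ be microsupported in $\CO_s$. Modulo a compact operator,
\[
\mathcal UB=\sum_wF_w .
\]
The sum is finite. Each $F_w$ is a Fourier integral operator of order $0$,
associated with $\kappa_w$ and microsupported in $D_w\cap\CO_s$, whose kernel is
supported away from $\Sigma$ in both variables. The principal symbol of $F_w^*F_w$ is
$\pi_w|b|^2$.
\end{prop}

Let us recall how this form is obtained. The solution with $v(0)=Bf$ is the real
part of the complex solution with $c^{-1}\partial_tu=Bf$ and $|D|u=iBf$ at time $0$.
To leading order the latter is a half-wave which propagates along $H_p$. At a
regular hit, the transmission conditions form an elliptic system for the traces of
the outgoing waves. The principal symbols of its solution are
$(k_1-k_2)/(k_1+k_2)$ and $2k_1/(k_1+k_2)$, and the corresponding fractions of the
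energy flux are \eqref{fresnel}. If $k_2^2<0$, the first symbol has modulus $1$ and
the transmitted wave is evanescent. A compact subset of $\CO_s$ requires finitely
many such steps. The errors are of lower order, and give a compact operator by the
energy estimate.

\subsection{Control of the interference terms.}

Fix two words $w\neq w'$, with $\chi_s$ and $\CG$ as in Section~\ref{s:exc}.

\begin{lemm}\label{key}
Let $f_n$ and $g_n$ be bounded sequences in $L^2(\R^d)$, independent of $s$. Suppose
that $\sum_n\|f_n\|_{H^{-r}}^2<\infty$ for some $0<r<(d-1)/2$. Then almost every
$s$ has the following property: for every Fourier integral operator $G$ of order
$0$, associated with $\chi_s$ and microsupported in $\CG_s$,
\[
\langle Gf_n,g_n\rangle\longrightarrow0 .
\]
\end{lemm}

\begin{proof}
Let $(s^0,\rho_0)\in\CG$. It suffices to find a neighbourhood $W\times\Gamma$ of this
point, with $\Gamma$ conic, such that the conclusion holds for almost every $s\in W$
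and all $G$ microsupported in $\Gamma$. Indeed, countably many such products cover
$\CG$, and a microlocal partition of unity then gives the general case.

Write $\rho_0=(y_0,\eta_0)$ and $\chi_{s^0}(\rho_0)=(x_0,\xi_0)$. One can choose
coordinates near $y_0$ in which $(x,\eta)$ are local coordinates on the graph of
$\chi_{s^0}$ (see \cite[Section 25.3]{Ho}). By the implicit function theorem, the
same is true for $s$ near $s^0$, on a fixed conic neighbourhood $Y$ of
$(x_0,\eta_0)$. There is then a unique generating function $S_s(x,\eta)$, homogeneous
of degree $1$ in $\eta$, such that
\begin{equation}\label{gen}
\chi_s(\partial_\eta S_s,\eta)=(x,\partial_xS_s).
\end{equation}
It is equal to $y\cdot\eta$ on the graph, so it has the same regularity in $s$ as
$\chi_s$. Differentiating \eqref{gen} gives
\[
\partial_{s_j}\chi_s=(0,\partial_x\partial_{s_j}S_s)
-d\chi_s\,(\partial_\eta\partial_{s_j}S_s,0).
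\]
Thus $\partial_{s_j}\chi_s$ is the image of $\partial_{(x,\eta)}\partial_{s_j}S_s$ by a
linear map which does not depend on $j$. Put $M=2d-1$. By the definition of $\CG$,
we can select $M$ of the variables $s_j$, denoted by $s'$, and $M$ of the $2d$
variables $(x,\eta)$, denoted by $z$, such that
\begin{equation}\label{hess}
\det\partial_{s'}\partial_zS_s\neq0
\end{equation}
at $(s^0,x_0,\eta_0)$. By homogeneity and continuity, \eqref{hess} holds for $s$ near
$s^0$ and $(x,\eta)\in Y$, after $Y$ is reduced.

Let $\beta(x,\eta)$ be smooth and homogeneous of degree $0$, with support in $Y$,
compact modulo dilations. Put
\[
I_\beta(s;f,g)=\iint e^{iS_s(x,\eta)}\beta(x,\eta)\,\zeta(\eta)\,
\widehat f(\eta)\,\overline{g(x)}\,d\eta\,dx .
\]
Here $\zeta$ is a fixed smooth function which vanishes for $|\eta|\leq1$ and equals
$1$ for $|\eta|\geq2$. The function $f$ is first cut off near $y_0$ and written in
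the new coordinates, an operation which is bounded on Sobolev spaces. We claim that,
if $W$ is small enough,
\begin{equation}\label{L2}
\int_W|I_\beta(s;f,g)|^2\,ds\leq C_\beta\,\|f\|_{H^{-r}}^2\,\|g\|_{L^2}^2 .
\end{equation}

To see this, insert a dyadic partition of unity $\psi(\eta/\lambda)$, with
$\lambda=1,2,4,\dots$. Let $f_\lambda$ be the function whose Fourier transform is
$\zeta\widehat f$ restricted to the support of $\psi(\cdot/\lambda)$. The term of index
$\lambda$ is
\[
I_{\beta,\lambda}(s)=\lambda^d\iint e^{i\lambda S_s(x,\theta)}\beta(x,\theta)
\psi(\theta)\,h_\lambda(x,\theta)\,d\theta\,dx,\qquad
h_\lambda(x,\theta)=\widehat{f_\lambda}(\lambda\theta)\,\overline{g(x)},
\]
and $\|h_\lambda\|_{L^2}=C\lambda^{-d/2}\|f_\lambda\|_{L^2}\|g\|_{L^2}$.

We use H\"ormander's theorem \cite{Ho73}: an operator on $L^2(\R^M)$ with kernel
$e^{i\lambda\Phi(s',z)}A(s',z)$, where $\Phi$ is real, $A\in C_0^\infty$, and
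$\det\partial_{s'}\partial_z\Phi\neq0$ on $\supp A$, has norm at most
$C\lambda^{-M/2}$. The constant is uniform on compact families of such pairs
$(\Phi,A)$. Apply this with a cut-off in $s'$, the other $s_j$ and the one remaining
variable of $(x,\theta)$ being frozen. That variable ranges over a bounded interval.
Integrating in it and using the Cauchy--Schwarz inequality, we get
\[
\|I_{\beta,\lambda}\|_{L^2(ds')}\leq C\lambda^{d-M/2}\|h_\lambda\|_{L^2}
\leq C\lambda^{-(d-1)/2}\|f_\lambda\|_{L^2}\|g\|_{L^2},
\]
uniformly in the other $s_j$. Since
$\|f_\lambda\|_{L^2}\leq C\lambda^r\|f\|_{H^{-r}}$ and $r<(d-1)/2$, the sum over
$\lambda$ converges. Integration in the other $s_j$ gives \eqref{L2}.

By \eqref{L2}, the series $\sum_n|I_\beta(s;f_n,g_n)|^2$ converges for almost every
$s\in W$. Hence, outside a single negligible set of $s$, we have
$I_\beta(s;f_n,g_n)\to0$ for all $\beta$ in a countable dense family. For fixed $s$,
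the form $I_\beta$ is bounded on $L^2\times L^2$, with a norm controlled by finitely
many derivatives of $\beta$, because $\chi_s$ is a canonical transformation. So the
convergence holds for every $\beta$.

Finally, choose $W$ and $\Gamma$ so small that, for $s\in W$, the graph of $\chi_s$
over $\Gamma$ is described by \eqref{gen} with $(x,\eta)\in Y$. If $G$ is
microsupported in $\Gamma$, then
$\langle Gf,g\rangle=I_\beta(s;f,g)+\langle G'f,g\rangle$ for some $\beta$ and some
compact operator $G'$. Since $f_n$ tends weakly to $0$, the lemma follows.
\end{proof}

\subsection{Convergence of the energy.}\label{s:conv}

Apply Lemma~\ref{key} to each pair of distinct words, with $f_n$ and $g_n$ each equal
to $u_n^1$ or to $|D|u_n^0$. Fix $s$ for which all these conclusions hold and
$m(N_s)=0$. Write $v_n^0=v_n(0)$ and $A=\Op(a)$.

Let $\varepsilon>0$. Choose $b\in C_0^\infty(\CO_s)$ with $0\leq b\leq1$ and
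$\int(1-b)^2d\mu_s\leq\varepsilon^2$, and let $B=\Op(b)$ be microsupported in $\CO_s$.
Then $\limsup\|(1-B)v_n^0\|\leq\varepsilon$. As $\mathcal U$ is an isometry,
Proposition~\ref{go} gives
\begin{equation}\label{expand}
\limsup_{n\to\infty}\Big|\langle Av_n(t),v_n(t)\rangle
-\sum_{w,w'}\langle F_{w'}^*AF_wv_n^0,v_n^0\rangle\Big|\leq C\varepsilon ,
\end{equation}
with $C$ independent of $\varepsilon\leq1$.

If $w=w'$, Egorov's theorem shows that $F_w^*AF_w$ is a pseudodifferential operator
with principal symbol $b^2\pi_w\,a\circ\kappa_w$. The sum of these terms tends to
$\int b^2\,\CP_sa\,d\mu_s$.

If $w\neq w'$, the operator $G=F_{w'}^*AF_w$ is associated with $\chi_s$, and its wave
front relation lies over a compact set $L\subset\CD_s$. By the choice of $s$,
$\mu_s(L\setminus\CG_s)=0$. Given $\delta>0$, we can therefore find $B'=\Op(b')$,
microsupported in $\CG_s$, with $0\leq b'\leq1$ and
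$\mu_s(L\cap\{b'\neq1\})\leq\delta$. The principal symbol of $G^*G$ is supported in
$L$, so
\[
\limsup_{n\to\infty}\|G(1-B')v_n^0\|^2\leq C_G\,\delta .
\]
(A closed null set is cut out in the same way in \cite[Section 3.6]{Bo}, for a sum of
Lagrangian distributions.) Now expand $\langle GB'v_n^0,v_n^0\rangle$ by means of
\eqref{v0}. Multiplication by $c_s^{-1}$ can be absorbed in $GB'$, whose kernel may be
taken supported away from $\Sigma$. This leaves four terms, and each tends to $0$ by
Lemma~\ref{key}. As $\delta$ is arbitrary, $\langle Gv_n^0,v_n^0\rangle\to0$.

Since $|\CP_sa|\leq\sup|a|$, letting $\varepsilon\to0$ in \eqref{expand} gives
\eqref{limit}. \qed

\section{Counterexamples in a prescribed medium and in dimension one.}
\label{s:counter}

The first example is the familiar one obtained by time reversal. It shows that the
exceptional set of media in Theorem~\ref{main} must depend on the data.

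\begin{prop}
Let $c$ satisfy {\rm(H1)}, and let $t>0$ be small. There are two sequences of data
for which $v_n(0)$ has the same defect measure, while the defect measures of $v_n(t)$
are different. Neither sequence satisfies \eqref{limit}.
\end{prop}

\begin{proof}
Let $\rho_1$ and $\rho_2$ lie on the two rays which reach a point of $\Sigma$ normally,
from opposite sides, at time $t/2$. By (H1), $0<R<1$ at this hit. The reflected branch
from $\rho_1$ and the transmitted branch from $\rho_2$ have the same end point
$\sigma$. Let $F_1$ and $F_2$ be the corresponding operators of Proposition~\ref{go},
for cut-offs equal to $1$ near $\rho_1$ and $\rho_2$ and with small supports.

Let $e_n$ be a compactly supported sequence with defect measure $\delta_\sigma$. Choose
data such that
\[
v_n(0)=F_1^*e_n\pm F_2^*e_n+o(1).
\]
For both signs the initial measure is $R\delta_{\rho_1}+T\delta_{\rho_2}$. Microlocally
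near $\sigma$,
\[
v_n(t)=F_1F_1^*e_n\pm F_2F_2^*e_n+o(1)=(R\pm T)e_n+o(1).
\]
The mass at $\sigma$ is thus $(R\pm T)^2$, whereas \eqref{limit} would give $R^2+T^2$.
\end{proof}

In dimension one, the perturbation does not help. This is the Fabry--P\'erot effect.
Take $\Omega=(0,1)$, with $c=1/2$ in $\Omega$ and $c=1$ outside, and let the perturbation
and the motion be small. Send in from the left the wave
$n^{-1}\psi(x-t)\cos n(x-t)$, where $\psi\in C_0^\infty(\R)$ is positive on a long
interval and zero elsewhere. Up to $o(1)$ in energy, the reflected wave to the left of
the perturbed region is
\[
n^{-1}\sum_{k\geq0}r_k\,\psi(y+kL_\omega)\cos n(y+kL_\omega),\qquad
y=\ell_\omega-x-t .
\]
Here $L_\omega$ is the time of a round trip in the layer, $\ell_\omega$ is a constant,
and the $r_k$ are real with $r_0r_1\neq0$. Take $t$ large, and let $a(x)\geq0$ be a
nonzero function supported where exactly the terms $k=0,1$ are present. The local
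energy then differs from the Markov prediction by $C_\omega\cos(nL_\omega)+o(1)$, with
$C_\omega\neq0$. This cannot tend to $0$ in probability, because
$\cos(2nL_\omega)=2\cos^2(nL_\omega)-1$.

\section{Proof of Theorem \ref{elastic}.}\label{s:elastic}

Regard the $P$ rays and the $S$ rays as living in two copies of $\Omega$, glued along
$\Sigma$ and carrying the speeds $c_P$ and $c_S$. A reflection preserves $x$, $\xi'$ and
$p$, and a change of type is a passage to the other copy. This is the ray geometry of
Section~2. The two speeds differ on $\Sigma$, and together the two families of
perturbations satisfy (H2) on the glued space. The proofs in Section~\ref{s:geom} use
nothing else. So Propositions~\ref{finite} and~\ref{rank} hold, the latter for distinct
words with the same final type. Let $\CO_s$ be the set of points which are admissible
for both initial types. The reduction to \eqref{avoid} is then unchanged.

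Geometrical optics at a free surface (see \cite{SUV}) gives Proposition~\ref{go} for
scalar $b$, with matrix-valued operators $F_w$. The principal symbol of $F_w^*F_w$ is
$|b|^2E_w$, and this defines $E_w$. The principal symbol of $F_w$ takes its values in
the range of $\Pi$ if the final type is $P$, and in its orthogonal complement if the
final type is $S$. Rayleigh waves do not occur, since $p>c_S|\xi'|$ at a regular hit.

The data are recovered from $v_n(0)$, up to $o(1)$ in energy, from
$\partial_tu=\operatorname{Re}v$ and $\Lambda u=-\operatorname{Im}v$, because $\Lambda$ is
elliptic. The part of the data which corresponds to $(1-B)v_n(0)$ therefore has energy
$O(\varepsilon^2)+o(1)$. The solution with this part as data tends to $0$ in $L^2$ at
time $t$, by Rellich's theorem. By conservation of energy and Korn's inequality, it
contributes $O(\varepsilon)+o(1)$ to $v_n(t)$ in $L^2(\Omega_0)$. Hence \eqref{expand}
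holds.

The terms with $w=w'$ give the announced limit as $\varepsilon\to0$. If $w$ and $w'$
have different final types, the principal symbol of $F_{w'}^*AF_w$ vanishes, since $a$ is
scalar. This operator is then compact. If $w\neq w'$ have the same final type, the
argument of Section~\ref{s:conv} applies to each matrix entry. The operator of order
$0$ which relates $\Lambda u_n^0$ to $|D|u_n^0$ is absorbed in $G$, as $c_s^{-1}$ was.
\qed

\section{Proof of Propositions \ref{finite} and \ref{rank}.}\label{s:geom}

We use repeatedly the following observation. If $Z$ is null, so is the set of points
from which some branch reaches $Z$ at a rational time. Indeed, this set is a countable
union of preimages of $Z$ by local diffeomorphisms. By homogeneity, we may work on
$\{p=1\}$, which has dimension $2d-1$.

\begin{proof}[Proof of Proposition \ref{finite}]
The non-regular hits lie on manifolds of dimension $2d-3$. The points whose first hit
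is not regular therefore form a null set. So do the points whose first hit occurs at a
prescribed time. By the observation, for almost every $\rho$ all the hits are regular
and none occurs at time $t$.

Next, the points whose purely reflected trajectory has infinitely many hits in finite
time form a null set. This is classical, and we recall the argument. The billiard map
$\mathcal B$ is injective and preserves the finite measure $\nu=dx'\,d\xi'$. If $\ell>0$
is the time to the next hit, then
$\nu\{\ell\circ\mathcal B^k<\varepsilon\}\leq\nu\{\ell<\varepsilon\}$. By Fatou's lemma,
$\nu\{\ell\circ\mathcal B^k\to0\}\leq\nu\{\ell<\varepsilon\}$, which tends to $0$ with
$\varepsilon$.

Consider now any trajectory with infinitely many regular hits in finite time. The
lengths of its flights tend to $0$. A short flight with both ends on $\Sigma$ is almost
tangent to $\Sigma$. So, at the $k$-th hit, both $c_{\rm in}|\xi'|$ and
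$c_{\rm out}|\xi'|$ tend to $1$ as $k\to\infty$, where $c_{\rm in}$ and $c_{\rm out}$ are
the speeds before and after the hit. By (H1), the trajectory is purely reflected from
some point on. By the observation, almost no $\rho$ is the origin of such a trajectory.

For the remaining $\rho$, the binary tree of the trajectories over $[0,t]$ has no
infinite path. It is finite by K\"onig's lemma.
\end{proof}

We next compute the effect of the perturbation. Let $x(\tau,\rho)$ be the position at
time $\tau$ on the branch with word $w$ and initial point $\rho$. For
$\varphi\in C_0^\infty(U\setminus\Sigma)$, set
\[
q_{w,\varphi}(\rho)=p(\rho)\int_0^t\varphi(x(\tau,\rho))\,d\tau .
\]
Then
\begin{equation}\label{var}
\partial_{s_j}\kappa_w(\rho)=d\kappa_w(\rho)\,H_{q_{w,\varphi_j}}(\rho).
\end{equation}
On a time interval without hits, this is the variation of constants formula, since
$\partial_{s_j}p=\varphi_jp$ and the flow is canonical. On a short interval around a hit,
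both sides vanish, since $\varphi_j=0$ near $\Sigma$. The general case follows by
composition. Differentiating $\kappa_{w'}\circ\chi_s=\kappa_w$, we deduce that
\begin{equation}\label{var2}
\partial_{s_j}\chi_s(\rho)=d\chi_s(\rho)\,H_{Q_{\varphi_j}}(\rho),\qquad
Q_\varphi=q_{w,\varphi}-q_{w',\varphi}\circ\chi_s .
\end{equation}

\begin{lemm}\label{arc}
Let $q_\varphi$ denote either $q_{w,\varphi}$ or $Q_\varphi$. Let $I$ be a time interval
without hits, on which $x(\cdot,\rho_0)$ is an embedded arc. Let
$\mathsf B\subset U\setminus\Sigma$ be a ball centred on this arc, whose closure does not
contain its ends. Suppose that
\begin{equation}\label{once}
q_\varphi(\rho)=p(\rho)\int_I\varphi(x(\tau,\rho))\,d\tau
\end{equation}
for all $\varphi\in C_0^\infty(\mathsf B)$ and all $\rho$ near $\rho_0$. Then the covectors
$dq_{\varphi_j}(\rho_0)$ span a space of dimension at least $2d-1$.
\end{lemm}

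\begin{proof}
Let $V$ be a tangent vector at $\rho_0$ annihilated by all these covectors. We show that
$V$ is a multiple of $H_p$. The map $\varphi\mapsto Vq_\varphi$ is a distribution on
$U\setminus\Sigma$, so it vanishes by (H2). Put $x(\tau)=x(\tau,\rho_0)$ and
$J(\tau)=d_\rho x(\tau,\rho_0)V$. For $\varphi\in C_0^\infty(\mathsf B)$,
\[
(Vp)\int_I\varphi(x(\tau))\,d\tau+p\int_I\nabla\varphi(x(\tau))\cdot J(\tau)\,d\tau=0 .
\]
Taking $\varphi$ which vanish on the arc, we find that $J=\lambda(\tau)\dot x$ in
$\mathsf B$. An integration by parts then gives $Vp=p\lambda'$. All the rays satisfy
$|\dot x|^2=c(x)^2$, and the derivative of this identity along $V$ is
$2\lambda'|\dot x|^2=0$. So $\lambda$ is constant near the centre of $\mathsf B$, and
$Vp=0$. Since $\xi=p\,\dot x/c^2$, the variation of $\xi$ is $\lambda\dot\xi$. Thus the
broken flow sends $V$ to $\lambda H_p$, and $V=\lambda H_p(\rho_0)$.
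\end{proof}

Let $\iota(x,\xi)=(x,-\xi)$. Here is how \eqref{once} will be checked. Take finitely many
compact pieces of branches with the same value of $p$, and a short compact arc $\alpha$ of
one of them, lying over $U\setminus\Sigma$. Say that $\alpha$ is \emph{travelled once} if,
for each $\sigma\in\alpha$, the pieces pass through $\sigma$ only once and never pass
through $\iota\sigma$. Every other passage over the base point of $\sigma$ then has a
velocity which is not parallel to that of $\alpha$. Such crossings are isolated, hence
finite in number. So there is a small closed ball, centred on the projection of $\alpha$,
which the pieces meet only along $\alpha$. For $\varphi$ supported in this ball, only
$\alpha$ contributes to the integral of $\varphi$ along the pieces, and this remains true
for nearby branches.

Call $\sigma$ \emph{periodic} if a branch with at least one hit goes from $\sigma$ to
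$\sigma$, and \emph{retracing} if a branch goes from $\sigma$ to $\iota\sigma$.

\begin{lemm}\label{loops}
For every $s$, the retracing points form a null set. For almost every $s$, the periodic
points form a null set.
\end{lemm}

\begin{proof}
Suppose that $\kappa_{w,T_0}(\sigma_0)=\iota\sigma_0$. Let $H$ be the hyperplane through
the base point of $\sigma_0$ orthogonal to the ray, and let $X=\{x\in H,\ p=1\}$. Near
$\sigma_0$ and $\iota\sigma_0$, this is a symplectic manifold of dimension $2d-2\geq2$. The
branches near the given one define a symplectic map $\Psi$, from a neighbourhood of
$\sigma_0$ in $X$ to a neighbourhood of $\iota\sigma_0$. At a density point of
$\{\Psi=\iota\}$, the two maps would have the same differential. This is impossible, since
$\iota$ changes the sign of the symplectic form. So $\{\Psi=\iota\}$ is null in $X$. If
$(\sigma,T)$ is close to $(\sigma_0,T_0)$ and $\kappa_{w,T}(\sigma)=\iota\sigma$, then
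$\sigma$ lies on a ray through this null set. Countably many such neighbourhoods cover all
the solutions $(w,\sigma,T)$, and the first claim follows.

Let $\sigma_0$ be periodic for the medium $s^0$. Among the closed branches through
$\sigma_0$, choose one with the fewest hits, of word $w$ and duration $T_0$. It does not
pass twice through the same point during a period, since otherwise a loop could be
removed. If it passes through both $\sigma$ and $\iota\sigma$, then all its points near
$\sigma$ are retracing. By the first claim and the observation, this concerns only a null
set of $\sigma_0$, for each medium. We discard that case.

An arc just before a hit is then travelled once. By \eqref{var} and Lemma~\ref{arc}, the
vectors $\partial_{s_j}\kappa_{w,T_0}(\sigma_0)$ span a space of dimension at least
$2d-1\geq3$. One of them is therefore not a combination of $H_p$ and the radial vector.
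Identify the section $X$ at $\sigma_0$ with $H\times\mathbb S^{d-1}$, and let $\Psi_s$ be the
return map. We have shown that $\partial_{s_j}\Psi_s(\sigma_0)\neq0$ at $s=s^0$, for some
$j$. In local coordinates, one component of $\Psi_s(y)-y$ is thus strictly monotone in
$s_j$, for $(s,y)$ in a product neighbourhood of $(s^0,\sigma_0)$. By Fubini's theorem, for
almost every $s$ near $s^0$ the fixed points of $\Psi_s$ near $\sigma_0$ form a null subset
of $X$. Hence the points $\sigma$ near $\sigma_0$ which satisfy $\kappa_{w,T}(\sigma)=\sigma$
for some $T$ near $T_0$ form a null set. The space of the $(w,s,\sigma,T)$ has a countable
base, so countably many such neighbourhoods suffice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Fix $s$ as in Lemma~\ref{loops}. Let $Z$ be the null set formed by the periodic points, the
retracing points, and their images under $\iota$. For $\rho\in\CD_s$, let $\gamma$ be the
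branch from $\rho$ with word $w$, and $\gamma'$ the branch from $\chi_s(\rho)$ with word $w'$.
For almost every $\rho\in\CD_s$, neither branch is in $Z$ at a rational time. We show that
such a point $\rho$ belongs to $\CG_s$.

The two branches have the same end point. Follow them backwards. Since $w\neq w'$, they
separate at a hit, at some time $t_*\in(0,t)$. There one of them is reflected and the other
is transmitted, so they arrive from opposite sides of $\Sigma$. The same holds for nearby
$\rho$. The integrals over $[t_*,t]$ therefore cancel identically in $Q_\varphi$.

Choose $\delta>0$ so small that, during $(t_*-\delta,t_*)$, neither branch has a hit and the
projection of $\gamma$ is an embedded arc in $U\setminus\Sigma$. We claim that the compact
arcs of $\gamma$ in this time interval are travelled once by the pieces
$\gamma|_{[0,t_*]}$ and $\gamma'|_{[0,t_*]}$. Otherwise, for some $\sigma=\gamma(\tau)$ with
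$\tau\in(t_*-\delta,t_*)$ and some $\tau'\in[0,t_*]$, one of the following occurs.

\begin{enumerate}
\item[a)] $\gamma(\tau')=\sigma$ with $\tau'\neq\tau$. Then $\gamma$ is closed between these
two times, and this loop contains a hit because the ray from $\sigma$ reaches $\Sigma$. The
points of the loop are periodic.

\item[b)] $\gamma'(\tau')=\sigma$. During $(t_*-\delta,t_*)$ the branch $\gamma'$ is on the
other side of $\Sigma$, so $\tau'\leq t_*-\delta$. Then $\gamma'$ has a hit at the time
$t_1=\tau'+t_*-\tau<t_*$, with the same $(x,\xi',p)$ as at time $t_*$. The continuation taken
at $t_1$ is also available at $t_*$. So the points of $\gamma'$ between $t_1$ and $t_*$ are
periodic.

\item[c)] $\gamma(\tau')$ or $\gamma'(\tau')$ is equal to $\iota\sigma$. Let
$\sigma_+=\gamma(\tau_+)=\gamma'(\tau_+)$, with $\tau_+$ slightly larger than $t_*$. Reversing
the branch from $\sigma$ to $\sigma_+$ gives a branch from $\iota\sigma_+$ to $\iota\sigma$.
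Continue it along $\gamma$ or $\gamma'$, from time $\tau'$ to time $\tau_+$. This shows that
$\iota\sigma_+$ is retracing.
\end{enumerate}

In each case $\gamma$ or $\gamma'$ stays in $Z$ during an open interval of time, contrary to
the choice of $\rho$. The claim follows, and with it \eqref{once} for $Q_\varphi$. By
\eqref{var2} and Lemma~\ref{arc}, $\rho\in\CG_s$.
\end{proof}

\end{document}
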